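\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Rp}{\mathbb{R}_{>}^2}
\newcommand{\Zp}{\mathbb{Z}_{\ge}^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Rem}{\medskip\noindent\textbf{Remark}. }

\title{Chemical Limit Cycles from an Explicit Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the lower bounds of Plesa, Erban,
Gasull and Craciun for the number of algebraic limit cycles in planar chemical
dynamical systems. The ovals are supplied by one explicit polynomial in each
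degree and are located by an elementary inequality, so no existence theorem from
real algebraic geometry is needed. Coordinates are then chosen in which
Christopher's classical system is already chemical. The argument also improves
the bounds. Chemical systems of degree $n$ are shown to attain the Harnack number
$M(n)$ for every $n \ge 2$, which answers a question of the same authors, and the
bound for reversible systems is raised from $M(n-3)$ to $M(n-2)$.
\end{abstract}

\section{Introduction}
\label{sec:1}

A limit cycle of a planar polynomial system is called algebraic if it lies on a
real algebraic curve. Such cycles can be produced by choosing the curve first and
the system afterwards, an approach developed by Winkel~\cite{Winkel} and
Christopher~\cite{Christopher}. Christopher's system has the same degree as the
curve and turns each of its ovals into a limit cycle. By Harnack's
theorem~\cite{Harnack}, the largest number of ovals available in degree $n$ is
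\begin{equation}
M(n) = \frac{(n-1)(n-2)}{2} + \frac{1+(-1)^n}{2}.
\label{eq:M}
\end{equation}
When the invariant curves are generic, no system of degree $n$ has more algebraic
limit cycles~\cite{LRS}.

Systems that describe two chemical species under mass-action kinetics must obey
sign conditions on the coordinate axes, and only their cycles in the positive
quadrant are relevant. Write $H_a^c(n)$ for the supremum of the number of
algebraic limit cycles in that quadrant over chemical systems of degree $n$, and
$H_{a,r}^c(n)$ for the same supremum over systems generated by reversible
reaction networks. Lower bounds for these numbers were found by Craciun and
Erban~\cite{CE}, and were recently improved by Plesa, Erban, Gasull and
Craciun~\cite{PEGC} to those listed in Table~\ref{tab:1}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{$H_{a,r}^c(n)$} & \multicolumn{2}{c|}{$H_a^c(n)$} \\
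\hline
$n$ & \cite{PEGC} & this paper & \cite{PEGC} & this paper \\
\hline\hline
$3$ & $\ge 1$ & $\ge 1$ & $\ge 2$ & $\ge 2$ \\
\hline
$4$ & $\ge 2$ & $\ge 2$ & $\ge 4$ & $\ge 4$ \\
\hline
$n \ge 5$ & $\ge M(n-3)$ & $\ge M(n-2)$
& $\ge M(n) - \frac{1+(-1)^n}{2}$ & $\ge M(n)$ \\
\hline
\end{tabular}
\caption{\it The bounds of~\cite{PEGC} and those proved here. See
Theorems~\ref{thm:main} and~\ref{thm:cubic} for $H_a^c(n)$, and
Theorems~\ref{thm:rev} and~\ref{thm:revlow} for $H_{a,r}^c(n)$.}
\label{tab:1}
\end{table}

The central bound is $H_a^c(n) \ge (n-1)(n-2)/2$ \cite[Theorem~4.3]{PEGC}. Its
proof takes a curve from Mikhalkin's results on Harnack curves with a given
Newton polygon~\cite{Mikhalkin}, whose existence rests on Viro's patchworking
theorem. The signs of the coefficients are normalized by cases, the curve is
inserted into a family of systems of degree $n+1$, and a cancellation lemma
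brings the degree back to $n$. Hyperbolicity is obtained through a theorem of
Giacomini and Grau~\cite{GG}.

In this paper, we replace these steps by two observations. First, the polynomial
\[
\sum (-1)^{ij} N^{-i^2-j^2} u^i v^j,
\]
summed over the $N$ lattice points of a triangle, has a closed piece of its zero
set for each interior lattice point. The reason is that two lattice points which
agree modulo $2$ have a lattice point as their midpoint. Second, a polynomial $h$
need not have non-negative coefficients on the $x$-axis in order to induce a
chemical system. If $h(x,0) = \lambda (a-x)^n + \delta$, then
$nh + (a-x)\,\partial h/\partial x$ is constant on that axis, and Christopher's
system of degree $n$ can be used as it stands. Beyond basic facts about smooth
curves and return maps, the proof uses only the theorems of Green and Sard. It
also captures the oval that is lost in~\cite{PEGC} for even $n$. This solves
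\cite[Problem~1]{PEGC} and makes a separate construction for $H_a^c(4) \ge 4$
unnecessary. The same polynomial gives the general reversible bound, and three
examples that can be checked by hand complete Table~\ref{tab:1}.

Several ingredients are borrowed. The signs $(-1)^{ij}$, and the correspondence
between ovals and interior lattice points, come from the patchworking of Harnack
curves~\cite{IV,Haas,Mikhalkin}. Lemma~\ref{lem:curve} is a direct verification
of the instance we need, not a new existence result. The choice of triangle, the
shear by $a(1+y)$, and the addition of a small polynomial with positive
coefficients in the reversible case are taken from~\cite{PEGC}. The reversible
system~\eqref{eq:rev} is a variant of those in~\cite{CE,PEGC}.

Section~\ref{sec:2} fixes the terminology, and Section~\ref{sec:3} contains the
hyperbolicity criterion and the explicit curve. General and reversible chemical
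systems are treated in Sections~\ref{sec:4} and~\ref{sec:5}. Section~\ref{sec:6}
records the questions that remain.

\section{Preliminaries}
\label{sec:2}

\textbf{Notation}. The open positive quadrant is $\Rp$, and $\Zp$ is the set of
pairs of non-negative integers. Subscripts $x$ and $y$ denote partial
derivatives, and $h^{[n]}$ is the homogeneous part of degree $n$ of a polynomial
$h$. A polynomial of degree $n$ in one variable, or a form of degree $n$ in two
variables, is called \emph{$n$-positive} if all $n+1$ of its coefficients are
positive. This property survives small changes of those coefficients. We study
polynomial systems
\begin{equation}
\frac{\dd x}{\dd t} = f(x,y), \qquad \frac{\dd y}{\dd t} = g(x,y),
\label{eq:DS}
\end{equation}
whose degree is the larger of the degrees of $f$ and $g$. A periodic orbit is a
\emph{hyperbolic limit cycle} if the derivative of its return map differs
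from~$1$.

\begin{definition}
$($\textbf{Chemical and reversible systems}$)$
System~\eqref{eq:DS} is a \emph{chemical dynamical system (CDS)} if $f(0,y)$ and
$g(x,0)$ have non-negative coefficients. A \emph{reaction} $\bp \to \bq$, where
$\bp \ne \bq$ lie in $\Zp$, with rate coefficient $k_{\bp\bq} > 0$ generates the
vector field $k_{\bp\bq}\, x^{p_1} y^{p_2} (\bq - \bp)$. A \emph{CDS} is
\emph{reversible} if $(f,g)$ is the sum of the fields generated by a finite set of
reactions that contains $\bq \to \bp$ whenever it contains $\bp \to \bq$.
\end{definition}

\begin{definition}
$($\textbf{Ovals and traps}$)$
Let $h$ be a smooth function on an open subset of the plane. An \emph{oval} of
$h$ is a simple closed curve on which $h = 0$ and $\nabla h \ne \mathbf{0}$. A
\emph{trap} of $h$ is a closed topological disc such that one of the functions
$\pm h$ is negative on its whole boundary and positive at some interior point.
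\end{definition}

Traps are preserved by changes of coordinates, by multiplying $h$ by a positive
function, and by perturbations of $h$ that are small on the disc. If $0$ is a
regular value of $h$, then every compact component of $\{h=0\}$ is an oval. In
that case every trap contains an oval in its interior, since it contains a zero of
$h$ and the component through that zero cannot reach the boundary.

\section{Prescribed algebraic cycles and an explicit curve}
\label{sec:3}

For polynomials $h, f_1, g_1, c$, consider the system
\begin{equation}
\frac{\dd x}{\dd t} = f_1 h - c\, h_y, \qquad
\frac{\dd y}{\dd t} = g_1 h + c\, h_x,
\label{eq:general}
\end{equation}
and put $F = c\,\big((f_1)_x + (g_1)_y\big) - f_1 c_x - g_1 c_y$. The next
criterion is due to Christopher~\cite{Christopher} for constant $f_1,g_1$ and
affine $c$, and appears in general in~\cite[Theorem~3.2]{PEGC}. We prove it by the
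standard device of using $h$ as a transverse coordinate; compare~\cite[Lemma~2.3]{BV}.

\begin{lemma}
\label{lem:cycle}
Let $\Gamma$ be an oval of $h$. If $c$ and $F$ have no zeros on the closed disc
$\Omega$ bounded by $\Gamma$, then $\Gamma$ is a hyperbolic limit cycle
of~\eqref{eq:general}.
\end{lemma}

\begin{proof}
On $\Gamma$ the vector field equals $c\,(-h_y,h_x)$, which is tangent and
non-zero. Thus $\Gamma$ is a periodic orbit, say of period $\tau$. Along every
solution, $\dd h/\dd t = (f_1 h_x + g_1 h_y)\,h$. With $h$ as the coordinate on a
transversal, the return map therefore has derivative $e^I$ at $\Gamma$, where
\[
I = \int_0^\tau (f_1 h_x + g_1 h_y)\,\dd t
= \oint_\Gamma \frac{f_1\,\dd y - g_1\,\dd x}{c}
= \pm \iint_\Omega \frac{F}{c^2}\,\dd x\,\dd y \ne 0
\]
by Green's theorem.
\end{proof}

We now write down the curve. For $n \ge 2$, the lattice points of the triangle with
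vertices $(0,0)$, $(n-1,0)$ and $(0,n)$ form the set
\[
A = \{(i,j) \in \Zp \mid i + j \le n-1\} \cup \{(0,n)\}.
\]
The points with $i,j \ge 1$ are interior to the triangle, and there are
$(n-1)(n-2)/2$ of them. Let $N$ be the number of points of $A$, and define
\begin{equation}
H(u,v) = \sum_{(i,j) \in A} (-1)^{ij} N^{-i^2-j^2} u^i v^j
= \lambda v^n + \kappa u^{n-1} + R(u,v).
\label{eq:H}
\end{equation}
Here $\lambda, \kappa > 0$, and $R$ has total degree at most $n-1$ and degree at
most $n-2$ in $u$.

\begin{lemma}
\label{lem:curve}
The polynomial $H$ has $(n-1)(n-2)/2$ traps with disjoint interiors, none of which
meets the line $v = 0$.
\end{lemma}

\begin{proof}
Fix an interior point $\bp \in A$, and write $\bq \equiv \bp$ if both coordinates
agree modulo $2$. Parametrize an open quadrant by $\bw \in \mathbb{R}^2$ through
\begin{equation}
u = (-1)^{p_2+1} N^{2 w_1}, \qquad v = (-1)^{p_1+1} N^{2 w_2}.
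\label{eq:chart}
\end{equation}
Up to a sign common to all terms, the term of $H$ indexed by $\bq = (i,j)$ then has
the sign $(-1)^{(i+p_1+1)(j+p_2+1)}$. This exponent is odd exactly when
$\bq \equiv \bp$. Hence, with a fixed choice of sign, $H = \pm N^{|\bw|^2} S(\bw)$,
where
\[
S(\bw) = \sum_{\bq \in A,\ \bq \equiv \bp} N^{-|\bw - \bq|^2}
- \sum_{\bq \in A,\ \bq \not\equiv \bp} N^{-|\bw - \bq|^2}.
\]
We have $S(\bp) \ge 1 - (N-1)/N > 0$. Consider
\[
D_{\bp} = \{\bw \in \mathbb{R}^2 \mid |\bw - \bp|^2 \le |\bw - \br|^2 + 1
\text{ for every } \br \in A\}.
\]
These inequalities read $2 (\bw - \bp)\cdot(\br - \bp) \le |\br - \bp|^2 + 1$. So
$D_{\bp}$ is a convex polygon with $\bp$ in its interior, and it is bounded because
$\bp$ is interior to the triangle.

If $\bq \in A$, $\bq \equiv \bp$ and $\bq \ne \bp$, then $|\bp - \bq| \ge 2$ and
the midpoint $\mathbf{m} = (\bp + \bq)/2$ belongs to $A$. For $\bw \in D_{\bp}$, the
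parallelogram law gives
\[
|\bw - \bp|^2 + |\bw - \bq|^2
= 2 |\bw - \mathbf{m}|^2 + \tfrac12 |\bp - \bq|^2
\ge 2 |\bw - \mathbf{m}|^2 + 2 \ge 2 |\bw - \bp|^2,
\]
that is,
\begin{equation}
|\bw - \bq| \ge |\bw - \bp|.
\label{eq:nearest}
\end{equation}
On $D_{\bp}$, the first sum in $S$ is therefore at most $(N-1) N^{-|\bw - \bp|^2}$.
At a boundary point $\bw$, some $\br \in A$ satisfies
$|\bw - \br|^2 = |\bw - \bp|^2 - 1$. By~\eqref{eq:nearest}, $\br \not\equiv \bp$,
so the second sum is at least $N \cdot N^{-|\bw - \bp|^2}$. Thus $S < 0$ on the
boundary, and the image of $D_{\bp}$ under~\eqref{eq:chart} is a trap of $H$.

Traps of incongruent points lie in different open quadrants. For distinct congruent
points $\bp$ and $\bq$, inequality~\eqref{eq:nearest} places $D_{\bp}$ and $D_{\bq}$
on opposite sides of the perpendicular bisector of $\bp$ and $\bq$, so their
interiors are disjoint.
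\end{proof}

\section{Algebraic limit cycles in chemical systems}
\label{sec:4}

\subsection{Dynamics induced by a shifted power on one axis}

The following conditions on $h$ make Christopher's system chemical.

\begin{lemma}
\label{lem:chemical}
Let $h$ be a polynomial of degree $n$ such that
\begin{equation}
h(0,y) \text{ is $n$-positive} \qquad \text{and} \qquad
h(x,0) = \lambda (a - x)^n + \delta, \quad \delta \ge 0.
\label{eq:axes}
\end{equation}
Let $\Gamma_1, \ldots, \Gamma_r \subset \Rp$ be ovals of $h$. Then there are
constants $K$ and $L$ such that
\begin{equation}
\frac{\dd x}{\dd t} = K h - (a - x + L y)\, h_y, \qquad
\frac{\dd y}{\dd t} = n h + (a - x + L y)\, h_x
\label{eq:CDS}
\end{equation}
is a \emph{CDS} of degree $n$ with hyperbolic limit cycles
$\Gamma_1, \ldots, \Gamma_r$.
\end{lemma}

\begin{proof}
Choose $L$ so large that the half-plane $c = a - x + Ly > 0$ contains the ovals, and
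hence the discs that they bound. Then choose $K > nL$ so large that
$f(0,y) = K h(0,y) - (a + Ly)\, h_y(0,y)$ is $n$-positive. Since
$g(x,0) = n\delta \ge 0$, system~\eqref{eq:CDS} is a CDS of degree $n$. As
$F = K - nL > 0$, Lemma~\ref{lem:cycle} applies.
\end{proof}

\subsection{Construction of the polynomial}

The leading form of $H$ is the pure power $\lambda v^n$. We obtain~\eqref{eq:axes}
by moving the line at infinity to the $x$-axis.

\begin{lemma}
\label{lem:construct}
For every $n \ge 2$, there is a polynomial $h$ of degree $n$ that
satisfies~\eqref{eq:axes} and has at least $M(n)$ ovals in $\Rp$.
\end{lemma}

\begin{proof}
Choose $b > 0$ so large that the traps of Lemma~\ref{lem:curve} lie in $\{u < b\}$,
and put
\[
G(s,y) = y^n H\Big(b - \frac1y,\ \frac{s}{y}\Big).
\]
This is a polynomial of degree $n$ with $G(s,0) = \lambda s^n$. The substitution is
a diffeomorphism from $\{y > 0\}$ onto $\{u < b\}$, so $G$ has $(n-1)(n-2)/2$ traps
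in $\{y > 0,\ s \ne 0\}$ with disjoint interiors. By Sard's theorem, there is an
arbitrarily small $\delta > 0$ such that $-\delta$ is a regular value of $G$. Each
trap then contains an oval of $G + \delta$.

For even $n$ we need one more oval. When $u > 0$, both terms of
$\rho = \lambda v^n + \kappa u^{n-1}$ are non-negative, so each monomial $u^i v^j$
of $R$ is $O(\rho^{\theta})$ with $\theta = i/(n-1) + j/n < 1$. We may therefore
take $b$ so large that $H > 0$ on $\{u \ge b\}$. Then $G \ge 0$ on $\{y \le 0\}$,
and the form $G^{[n]} = y^n H(b, s/y)$ is positive definite. Hence
$\{G + \delta = 0\}$ is a compact subset of $\{y > 0\}$, and all its components are
ovals. Since $G(0,y) = -\kappa y + O(y^2)$, for small $\delta$ one of them meets the
line $s = 0$, and so it has not yet been counted.

In both cases $G + \delta$ has $M(n)$ ovals in $\{y > 0\}$. Define
\[
h(x,y) = G\big(a(1+y) - x,\ y\big) + \delta.
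\]
Then $h(x,0) = \lambda (a-x)^n + \delta$, and
$a^{-n} h(0,y) \to \lambda (1+y)^n$ coefficientwise as $a \to \infty$. For large
$a$, the polynomial $h(0,y)$ is thus $n$-positive, and $x = a(1+y) - s$ is positive
on all the ovals.
\end{proof}

Lemmas~\ref{lem:chemical} and~\ref{lem:construct} prove the main result.

\begin{theorem}
\label{thm:main}
For every $n \ge 2$, some \emph{CDS} of degree $n$ has at least $M(n)$ hyperbolic
algebraic limit cycles in $\Rp$. In particular, $H_a^c(n) \ge M(n)$.
\end{theorem}

\Rem The bound of~\cite[Theorem~4.3]{PEGC} does not need the second paragraph of the
proof of Lemma~\ref{lem:construct}. That paragraph supplies the improvement for even
$n$, including $H_a^c(4) \ge M(4) = 4$.

\subsection{Cubic system with two cycles}
\label{sec:cubic}

As in~\cite{LZ,PEGC}, we use a quartic curve with two ovals and cancel the terms of
highest degree. We let the ovals shrink to a point, so that no estimates along them
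are needed. Let $u,v$ be affine coordinates on the $(x,y)$-plane that vanish at
$\bz \in \Rp$, and let
\[
h = (u^2 - 2\sigma)^2 + v^2 - \sigma^2.
\]
For $\sigma > 0$, this polynomial has one oval in each of the strips
$\sqrt{\sigma} \le \pm u \le \sqrt{3\sigma}$, and both ovals tend to $\bz$ as
$\sigma \to 0$. Given a constant $\alpha$ and polynomials $d$ and $k$, take
$f_1 = \alpha + 4k u_y$, $g_1 = \alpha - 4k u_x$ and $c = d + ku$
in~\eqref{eq:general}. This gives
\begin{equation}
f = \alpha h - d\, h_y + k\,(4 u_y h - u h_y), \qquad
g = \alpha h + d\, h_x - k\,(4 u_x h - u h_x).
\label{eq:two}
\end{equation}
Because $h - u^4$ is quadratic, the two brackets have degree at most $2$. At
$\sigma = 0$ they equal $2v(2v u_y - u v_y)$ and $2v(2v u_x - u v_x)$. Neither $c$
nor $F$ depends on $\sigma$. By Lemma~\ref{lem:cycle}, if
$c(\bz) F(\bz) \ne 0$, then both ovals are hyperbolic limit cycles in $\Rp$ for
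all small $\sigma > 0$.

\begin{theorem}
\label{thm:cubic}
$H_a^c(3) \ge 2$.
\end{theorem}

\begin{proof}
Take $u = x - y - 2$, $v = x - 2y + 1$, $\alpha = 0$, $d = -1$ and $k = -7x$.
Then~\eqref{eq:two} is cubic, $\bz = (5,3)$, $c(\bz) = -1$ and $F = -28$. At
$\sigma = 0$,
\[
f(0,y) = 28 + 56 y + 24 y^2 + 4 y^3, \qquad
g(x,0) = 30 + 6 x + 94 x^2 + 10 x^3.
\]
Both polynomials remain $3$-positive for small $\sigma > 0$, so the system is a CDS.
\end{proof}

\section{Algebraic limit cycles in reversible chemical systems}
\label{sec:5}

We use the following test for reversibility. It is the strict form of the
inequalities that characterize $n$-molecular networks in~\cite[Lemma~2]{CE}.

\begin{lemma}
\label{lem:rev}
If~\eqref{eq:DS} has degree $n$, and $f(0,y)$, $g(x,0)$ and $-(f+g)^{[n]}$ are
$n$-positive, then it is a reversible \emph{CDS}.
\end{lemma}

\begin{proof}
Let $T$ be the set of lattice points of the triangle with vertices $(0,0)$, $(n,0)$
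and $(0,n)$, and write $(f,g) = \sum_{\bp \in T} x^{p_1} y^{p_2}\, \bw_{\bp}$. The
hypotheses say that $\bw_{\bp}$ points strictly inwards across every side that
contains $\bp$. Hence $\bw_{\bp}$ is interior to the cone generated by the vectors
$\bq - \bp$, $\bq \in T$. For small $\varepsilon > 0$, this cone still contains
$\bw_{\bp} - \varepsilon \sum_{\bq \in T} (\bq - \bp)$, so
$\bw_{\bp} = \sum_{\bq \ne \bp} k_{\bp\bq} (\bq - \bp)$ with every
$k_{\bp\bq} \ge \varepsilon$. The system is thus generated by all reactions between
distinct points of $T$.
\end{proof}

\subsection{Systems of arbitrary degree}

\begin{lemma}
\label{lem:buffered}
For every $m \ge 2$, there is a polynomial $h$ of degree $m+1$, with at least $M(m)$
ovals in $\Rp$, such that $h(0,y)$, $h(x,0)$ and $h^{[m+1]}$ are $(m+1)$-positive.
\end{lemma}

\begin{proof}
Let $H$ be the polynomial~\eqref{eq:H} of degree $m$, and put
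$P(x,y) = H(a(1+y) - x,\ y - b)$. Taking first $b > 0$ and then $a$ large places the
traps of Lemma~\ref{lem:curve} in $\Rp$, away from the line $y = b$. We have
$P^{[m]} = \lambda y^m$ and
\[
P(0,y) = \lambda (y-b)^m + \kappa a^{m-1} (1+y)^{m-1} + R\big(a(1+y),\, y-b\big).
\]
The last term has degree at most $m-1$ and coefficients $O(a^{m-2})$, so $P(0,y)$ is
$m$-positive for large $a$. For every $\varepsilon > 0$, the polynomial
\[
h = y P + \varepsilon (1 + x + y)^{m+1}
\]
then has the three required positivity properties. They show that $h > 0$ on the
boundary of $\Rp$ and far out in $\Rp$, so $\{h = 0\} \cap \Rp$ is compact. Choose a
small $\varepsilon$ such that $-\varepsilon$ is a regular value of
$yP/(1+x+y)^{m+1}$ on $\Rp$. Then $\{h = 0\} \cap \Rp$ consists of ovals, and each
trap contains one.

If $m$ is even, then $P(x,b) = H(a(1+b) - x, 0)$ is negative for large $x$. For small
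$\varepsilon$, $h$ therefore changes sign on the ray $y = b$, $x \ge 0$. This gives a
further oval.
\end{proof}

\begin{theorem}
\label{thm:rev}
For every $n \ge 4$, some reversible \emph{CDS} of degree $n$ has at least $M(n-2)$
hyperbolic algebraic limit cycles in $\Rp$. In particular,
$H_{a,r}^c(n) \ge M(n-2) \ge M(n-3)$.
\end{theorem}

\begin{proof}
Take $h$ from Lemma~\ref{lem:buffered} with $m = n-2$, and consider
\begin{equation}
\frac{\dd x}{\dd t} = (1 + y - 2x)\, h - \eta\, h_y, \qquad
\frac{\dd y}{\dd t} = (1 + x - 2y)\, h + \eta\, h_x.
\label{eq:rev}
\end{equation}
At $\eta = 0$, the three polynomials in Lemma~\ref{lem:rev} are $(1+y)\,h(0,y)$,
$(1+x)\,h(x,0)$ and $(x+y)\,h^{[n-1]}$. They are $n$-positive, and remain so for small
$\eta > 0$. Since $c = \eta$ and $F = -4\eta$, Lemma~\ref{lem:cycle} applies to every
oval of $h$.
\end{proof}

\subsection{Cubic and quartic systems}

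\begin{theorem}
\label{thm:revlow}
$H_{a,r}^c(3) \ge 1$ and $H_{a,r}^c(4) \ge 2$.
\end{theorem}

\begin{proof}
For the cubic system, take $h = (x-1)^2 + (y-1)^2 - \sigma$ in~\eqref{eq:general}, with
\[
f_1 = 1 + 5y - 12x, \qquad g_1 = 1 + 5x - 12y, \qquad c = (y-x)(2x + 2y - 3) + xy.
\]
At $\sigma = 0$,
\begin{gather*}
f(0,y) = 2 + 2y + y^2 + y^3, \qquad g(x,0) = 2 + 2x + x^2 + x^3, \\
-(f+g)^{[3]} = 11 x^3 + x^2 y + 5 x y^2 + 11 y^3.
\end{gather*}
Moreover, $c(1,1) = 1$ and $F(1,1) = -12$. By Lemmas~\ref{lem:rev}
and~\ref{lem:cycle}, for small $\sigma > 0$ the system is reversible and the circle
$\{h = 0\} \subset \Rp$ is a hyperbolic limit cycle.

For the quartic system, use~\eqref{eq:two} with $u = x + y - 1$, $v = y - x$,
$\alpha = 1$ and
\[
d = 2x + 5y, \qquad k = -7 - 20x + 40y + 2xy + 10y^2.
\]
Then $\bz = (1/2,1/2)$, $c(\bz) = 7/2$ and $F(\bz) = -927$, so there are two
hyperbolic algebraic limit cycles in $\Rp$ for small $\sigma > 0$. At $\sigma = 0$,
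\begin{gather*}
f(0,y) = 1 + 2y + 3y^2 + 156 y^3 + y^4, \qquad
g(x,0) = 1 + 2x + 89 x^2 + 12 x^3 + 9 x^4, \\
-(3f + g)^{[4]} = 12 x^4 + 40 x^3 y + 16 x^2 y^2 + 280 x y^3 + 36 y^4.
\end{gather*}
In the coordinates $(3x, y)$ the right-hand sides become $3f$ and $g$, and no
coefficient changes sign. Lemma~\ref{lem:rev} shows that the rescaled system is
reversible for small $\sigma > 0$.
\end{proof}

\section{Discussion}
\label{sec:6}

We have derived every bound of~\cite{PEGC} listed in Table~\ref{tab:1}, always with
hyperbolic cycles, and have improved both bounds for general $n$. The systems
of~\cite{PEGC} come with further information on stability and on the absence of other
cycles. The bounds do not depend on it, and we have not pursued it here.

Theorem~\ref{thm:main} settles Problem~1 of~\cite{PEGC} without producing the chemical
Harnack M-curves sought in Problem~$1^*$ there, because the coefficients of $h(x,0)$
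in~\eqref{eq:axes} alternate in sign. The existence of those curves is not decided by
our argument. Problem~2 of~\cite{PEGC} asks for the least $k \in \{0,1,2,3\}$ with
$H_{a,r}^c(n) \ge M(n-k)$ for all $n \ge 4$. Theorem~\ref{thm:rev} shows that
$k \le 2$, which leaves the following as the next case.

\medskip
\textbf{Problem}. \emph{Is $H_{a,r}^c(n) \ge M(n-1)$ for every $n \ge 5$?}

\end{document}
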